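\documentclass[prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand\ed{\mathrm{d}}
\newcommand\dual{\mathord{*}}
\newcommand\Pot{\mathcal{P}}

\begin{document}

\title{Approximate Killing Fields and the Extremal Bound on Black-Hole Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin of a black hole without symmetry is commonly computed from an approximate Killing field, which an eigenvalue problem determines only up to scale. This paper replaces the inner product in that problem by one built from the stability operator of the horizon. The new inner product fixes the scale and gives every true Killing field period $2\pi$. The resulting spin obeys the sharp bound $8\pi|J|\le A$ on every stable spherical horizon, however far from symmetric. The bound holds even when all modes are added in quadrature, and in every Rayleigh--Ritz truncation. It extends in sharp form to a cosmological constant of either sign.
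\end{abstract}

\maketitle

Angular momentum is the charge associated with a rotation, and a general spacetime singles out no rotation. The quasi-local formula of Brown and York \cite{BY}, which also arises for isolated and dynamical horizons \cite{AK}, makes this explicit. With $G=1$ it reads
\begin{equation}\label{BY}
J=\frac{1}{8\pi}\oint_S X_a\,\xi^a .
\end{equation}
Here $S$ is a 2-sphere with unit normal $s^a$ in a slice of extrinsic curvature $K_{ab}$, and $X_a$ is the tangential part of $K_{ab}s^b$. We suppress the area element throughout. If $S$ is axisymmetric, $\xi^a$ is its Killing field of period $2\pi$. Otherwise both the shape and the scale of $\xi^a$ must be chosen.

The shape is usually taken from an eigenvalue problem. Beetle \cite{B} adapted Matzner's approximate Killing fields \cite{M} to area-preserving flows on a horizon, and showed that the proposal of Cook and Whiting \cite{CW} is the same problem in a different inner product. Lovelace, Owen, Pfeiffer and Chu \cite{LOPC} reached Beetle's equation independently. Beetle left the scale as an open question. It has been fixed by the period of the orbits \cite{CW}, by the derivative of the field at a zero \cite{BW}, and by the variance of its potential \cite{LOPC}. The last rule remains the default in the SpEC code \cite{COST}.

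A basic test of any such rule is the inequality $8\pi|J|\le A$ between spin and horizon area. In axisymmetry this is a theorem \cite{HAC,DR,JRD}, and Gabach Cl\'ement, Reiris and Simon \cite{GRS} proved its sharp form for a cosmological constant $\Lambda>0$. Without symmetry, the evidence for approximate Killing fields is numerical. Lovelace \textit{et al.}\ \cite{L15} found the inequality to hold even on strongly distorted horizons in binary mergers, and noted that this lacked an explanation.

This paper introduces a third inner product for the eigenvalue problem. It determines the scale and yields the sharp inequality with no symmetry assumption, for every $\Lambda$. To our knowledge the case $\Lambda<0$ is new even in axisymmetry. We also estimate how far the new fields lie from those of Refs.~\cite{B,CW}, bound the spin in the variance normalization, and prove that the Rayleigh--Ritz scheme of Ref.~\cite{B} converges for the new problem.

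We first recall the existing definitions. Let $S$ have a smooth metric $g_{ab}$ with scalar curvature $R$, and put $\Delta:=-\nabla^a\nabla_a$. An area-preserving field has the form $\xi^a=(\dual\ed\Theta)^a:=-\epsilon^{ab}\nabla_b\Theta$, and Eq.~(\ref{BY}) becomes
\begin{equation}\label{J}
8\pi J[\Theta]=\oint\Omega\,\Theta,\qquad \Omega:=\epsilon^{ab}\nabla_bX_a .
\end{equation}
Adding a gradient to $X_a$ leaves this unchanged. Let $B_{ab}[\Theta]$ be the trace-free Hessian of $\Theta$, and let $H\Theta:=\Delta^2\Theta+\nabla^a(R\nabla_a\Theta)$. Integration by parts gives
\begin{equation}\label{Q}
Q(\Phi,\Theta):=\oint\Phi\,H\Theta=2\oint B_{ab}[\Phi]\,B^{ab}[\Theta].
\end{equation}
Thus $Q(\Theta,\Theta)=\frac12\oint|\mathcal{L}_\xi g|^2$ measures the failure of Killing's equation. The eigenvalue problems of Beetle and of Cook and Whiting are
\begin{equation}\label{old}
H\Theta=-\kappa\,\nabla^a(w\,\nabla_a\Theta),
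\end{equation}
with $w=1$ and $w=R$, respectively.

Neither equation uses the fact that $S$ is a horizon. Assume Einstein's equations with cosmological constant $\Lambda$ and matter obeying the dominant energy condition. Let $\ell^a$ and $n^a$ be the future outgoing and ingoing null normals, with $\ell^an_a=-1$, and suppose that the expansion $\theta$ of $\ell^a$ vanishes. Its variation along $\psi(\gamma\ell^a-n^a)$ is \cite{AMS}
\begin{equation}\label{var}
\delta\theta=\Delta\psi+2X\cdot\ed\psi+\bigl(V-Y+\nabla\cdot X-|X|^2\bigr)\psi .
\end{equation}
Here $V:=\frac12R-\Lambda$, while $Y$ collects matter and shear terms and is non-negative for $\gamma\ge0$. (The sign convention for $K_{ab}$ implicit here affects only the sign of $J$.) We call $S$ a \textit{stable horizon} if $\delta\theta\ge0$ for some $\psi>0$ and $\gamma\ge0$. This is the stability condition of Refs.~\cite{JRD,GRS}, without their symmetry requirements. Outermost marginally trapped spheres satisfy it.

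Following Galloway and Schoen \cite{GS}, set $\omega:=X-\ed\ln\psi$. Dividing Eq.~(\ref{var}) by $\psi$ shows that
\begin{equation}\label{rho}
\rho:=V+\nabla\cdot\omega-|\omega|^2=Y+\delta\theta/\psi\ge0 .
\end{equation}
Define $L:=\Delta+V$ and $D\Theta:=\ed\Theta+\Theta\,\omega$. Our inner product is
\begin{equation}\label{ip}
(\Phi,\Theta):=\oint\Phi\,L\Theta=\oint\bigl(D\Phi\cdot D\Theta+\rho\,\Phi\Theta\bigr).
\end{equation}
The second equality follows by integrating the term $\omega\cdot\ed(\Phi\Theta)$ by parts. The first expression depends only on $g_{ab}$ and $\Lambda$. The second shows that $\|\Theta\|^2:=(\Theta,\Theta)$ is non-negative, even when $R$ changes sign and the Cook--Whiting form is indefinite.

If $L\Theta=0$ for some $\Theta\not\equiv0$, then $\ed\Theta=-\Theta\,\omega$. Uniqueness for this linear equation along curves shows that $\Theta$ vanishes nowhere. Hence $\omega$ is exact, $\Omega=0$, and every $J[\Theta]$ is zero in any normalization. We exclude this trivial case from now on. The lowest eigenvalue of $L$ is then positive, so $\|\cdot\|$ is equivalent to the Sobolev $W^{1,2}$ norm. In particular, by the Gauss--Bonnet theorem,
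\begin{equation}
\|1\|^2=4\pi-\Lambda A>0 .
\end{equation}

Let $\Pot$ be the orthogonal complement of the constants in this Hilbert space. Each area-preserving field has exactly one potential in $\Pot$. We call a potential, or its field, \textit{normalized} if
\begin{equation}\label{norm}
\oint V\Theta=0,\quad
\|\Theta\|^2=N^2:=\frac{A^2}{4\pi}\Bigl(1-\frac{\Lambda A}{12\pi}\Bigr).
\end{equation}
We define an approximate Killing field to be $\dual\ed\Theta_1$, where $\Theta_1$ is a normalized solution of
\begin{equation}\label{new}
H\Theta=\mu\,L\Theta
\end{equation}
with the least eigenvalue $\mu$. Finally, put
\begin{equation}\label{Jstar}
J_*:=\frac{\|1\|N}{8\pi}
=\frac{A}{8\pi}\sqrt{\Bigl(1-\frac{\Lambda A}{4\pi}\Bigr)\Bigl(1-\frac{\Lambda A}{12\pi}\Bigr)} .
\end{equation}
Our main result is that the following statements hold on every stable horizon.

\textit{(a) Eq.~(\ref{new}) has a discrete spectrum $0\le\mu_1\le\mu_2\le\cdots$ on $\Pot$, with an orthogonal basis of smooth normalized eigenfunctions $\Theta_i$. Its zero eigenspace consists exactly of the potentials of Killing fields.}

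\textit{(b) A Killing field is normalized if and only if its orbits have period $2\pi$.}

\textit{(c) Every normalized potential, whether or not it is an eigenfunction, satisfies $|J[\Theta]|\le J_*$.}

\textit{(d) The spins $J_i:=J[\Theta_i]$ of all the modes together satisfy}
\begin{equation}\label{sum}
\sum_{i=1}^\infty J_i^2=e\,J_*^2,\qquad
e:=\frac{\oint\Omega\,L^{-1}\Omega}{4\pi-\Lambda A}\le1 .
\end{equation}

\textit{(e) If $S$ is a section of a Kerr or Kerr--(anti-)de~Sitter event horizon, then $\pm J_1$ is the Komar angular momentum and all other $J_i$ vanish. The extreme members of these families have $|J_1|=J_*$, so (c) and (d) are sharp.}

To prove (a), note that $Q(\Theta,\Theta)=\oint[(\Delta\Theta)^2-R|\ed\Theta|^2]$. For large $C$, therefore, $Q(\Theta,\Theta)+C\|\Theta\|^2$ is equivalent to the squared $W^{2,2}$ norm. Since $W^{2,2}$ embeds compactly in $W^{1,2}$, the spectral theorem gives an orthogonal basis of $\Pot$ with $\mu_i\to\infty$ and
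\begin{equation}
Q(\Phi,\Theta_i)=\mu_i(\Phi,\Theta_i)
\end{equation}
for all $\Phi\in\Pot\cap W^{2,2}$. Both sides vanish for constant $\Phi$, so the equation holds for all test functions. Elliptic regularity makes $\Theta_i$ a smooth solution of Eq.~(\ref{new}). The remaining claims follow from $Q(\Theta,\Theta)=\frac12\oint|\mathcal{L}_\xi g|^2$.

For (b), recall that a nonzero Killing field on a sphere is a constant multiple of $\partial_\phi$ in coordinates where \cite{AEPV}
\begin{equation}\label{axi}
g=r^2\bigl(F^{-1}\ed x^2+F\,\ed\phi^2\bigr),\qquad A=4\pi r^2 .
\end{equation}
Here $-1\le x\le1$, the angle $\phi$ has period $2\pi$, and $F(x)$ obeys $F(\pm1)=0$ and $F'(\pm1)=\mp2$. The curvature is $R=-F''/r^2$, and the potential of $\partial_\phi$ is $\Theta=\pm r^2x$. We have $\oint V\Theta=0$ because $\int x\,\ed x=0$ and $\int xF''\ed x=[xF'-F]_{-1}^1=0$. Moreover,
\begin{align}
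\|\Theta\|^2&=2\pi r^4\int_{-1}^1\bigl(F-\tfrac12x^2F''-\Lambda r^2x^2\bigr)\ed x\nonumber\\
&=2\pi r^4\Bigl[xF-\tfrac12x^2F'-\tfrac13\Lambda r^2x^3\Bigr]_{-1}^1\nonumber\\
&=4\pi r^4\bigl(1-\tfrac13\Lambda r^2\bigr)=N^2 .
\end{align}
The function $F$ has dropped out, which proves (b).

For (c), use the pointwise identity $\omega\cdot\dual\omega=0$, together with $D1=\omega$, to write
\begin{equation}\label{key}
8\pi J[\Theta]=\oint\omega\cdot\dual\ed\Theta=\oint D1\cdot\dual D\Theta .
\end{equation}
The Schwarz inequality and Eq.~(\ref{ip}), with $\rho\ge0$, now give
\begin{equation}\label{CS}
8\pi|J[\Theta]|\le\|1\|\,\|\Theta\|
\end{equation}
for every function $\Theta$. This proves (c). Booth and Fairhurst \cite{BF} already bounded $\oint|\omega|^2$ and compared it with the spin. The new step is to pass from $\ed\Theta$ to $D\Theta$ first, because the resulting norm of a Killing field depends only on $A$ and $\Lambda$. Together, (b) and (c) contain the axisymmetric inequalities of Refs.~\cite{JRD,GRS}.

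For (d), let $Z:=L^{-1}\Omega$. Then $(Z,1)=\oint\Omega=0$, so $Z\in\Pot$, and Eq.~(\ref{J}) says that $8\pi J[\Theta]=(Z,\Theta)$. Parseval's identity gives $\sum(8\pi J_i)^2=N^2\|Z\|^2$. This is the equality in Eq.~(\ref{sum}), since $e=\|Z\|^2/\|1\|^2$. Next, Eq.~(\ref{key}) gives $\oint D1\cdot\dual DZ=\|Z\|^2$. Expanding the square below and using Eq.~(\ref{ip}), we obtain
\begin{equation}\label{deficit}
\|1\|^2-\|Z\|^2=\oint\bigl[\,|\omega-\dual DZ|^2+\rho\,(1+Z^2)\bigr].
\end{equation}
The right side is non-negative, so $e\le1$.

For (e), choose units with $r=1$. The horizon metric has the form (\ref{axi}) with $F$ even and $x$ the cosine of the Boyer--Lindquist polar angle. On the horizon, $\frac12R-\frac13\Lambda$ and $\pm\Omega$ are the real and imaginary parts of $-2\Psi_2$, where $\Psi_2$ is the usual Weyl scalar. Explicitly,
\begin{equation}
\tfrac12R-\tfrac13\Lambda+i\Omega=c\,(1-i\zeta x)^{-3},
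\end{equation}
with $c=2m/r_+^3$ and $\zeta=\pm a/r_+$ in the standard parameters. Put $q:=1+\zeta^2x^2$. Integrating $F''=-R$ from $x=0$ gives
\begin{equation}
\Delta x=-F'=\tfrac23\Lambda x+2cx/q^2 ,
\end{equation}
while $V=-\frac23\Lambda+c(1-3\zeta^2x^2)/q^3$. Therefore
\begin{equation}\label{Kerr}
L(\zeta x)=c\,\zeta x\,(3-\zeta^2x^2)/q^3=\Omega .
\end{equation}
So $Z=\zeta x$ is a Killing potential. If $a=0$, all $J_i$ vanish. Otherwise the metric is not round, the zero eigenspace is spanned by $x$, and $Z$ is orthogonal to every other mode. By (b), $\pm J_1$ is the Komar angular momentum. Extreme horizons have marginally stable sections \cite{Mars}, and their angular momentum has magnitude $J_*$ for either sign of $\Lambda$ (see Sec.~3.2 of Ref.~\cite{GRS}). This completes the proof.

Two features of the result deserve comment. First, Eq.~(\ref{sum}) is modeled on a sum rule in Ref.~\cite{L15} for $e_0:=\frac1{4\pi}\oint\Omega\,\Delta^{-1}\Omega$, a boost-invariant form of the Booth--Fairhurst extremality. That parameter equals only $(4+\pi)/8$ on extreme Kerr. By contrast, for $\Lambda=0$ our $e$ equals $(8\pi J/A)^2$ on every Kerr horizon. It can be computed from one linear second-order equation, so it is unaffected by crossings of eigenvalues. It also bounds the quadrature sum of the three lowest modes, the analogue of the spin magnitude used in Ref.~\cite{COST}. Away from Kerr, $e$ includes higher multipoles as well as the spin.

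Second, the bound singles out Eq.~(\ref{norm}) within a family that includes the quadratic forms of Refs.~\cite{B,CW,LOPC}. Take $\Lambda=0$ and consider a rule $\mathcal{N}[\Theta]=A^2/4\pi$, where
\begin{multline}
\mathcal{N}[\Theta]:=\oint\bigl(c_1|\ed\Theta|^2+\tfrac12c_2R\,\Theta^2\\
+c_3A^{-1}\Theta^2+c_4AR\,|\ed\Theta|^2\bigr).
\end{multline}
The $c_j$ are numbers, and either $\oint\Theta=0$ or $\oint R\,\Theta=0$ fixes the additive constant. \textit{Suppose that on extreme Kerr the rule gives the Killing field period $2\pi$, and gives $8\pi|J|\le A$ for all nearby potentials. Then $c_1=c_2=1$ and $c_3=c_4=0$.}

Indeed, with $r=\zeta=1$, the quadratic form $4\pi\mathcal{N}[\Theta]-(8\pi J[\Theta])^2$ vanishes at $\Theta=x$ and is non-negative nearby. Odd functions of $x$ satisfy both conditions on the additive constant. Varying along them, and using $8\pi J[x]=4\pi$ and Eq.~(\ref{Kerr}), gives
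\begin{equation}
(1-c_1)F'+\frac{c_2-1}{2}Rx+\frac{c_3}{4\pi}x-4\pi c_4(RF)'=0 .
\end{equation}
Here $F=2(1-x^2)/(1+x^2)$. The functions $F'$, $Rx$ and $(RF)'$ have poles of orders $2$, $3$ and $5$ at $x=i$, and $x$ has none. Hence all four coefficients vanish. In particular, the variance rule of Ref.~\cite{LOPC},
\begin{equation}\label{spec}
\oint\Theta=0,\qquad\oint\Theta^2=\frac{A^3}{48\pi^2},
\end{equation}
gives $8\pi|J|>A$ for some potentials arbitrarily close to the Killing potential of extreme Kerr.

We now compare Eq.~(\ref{new}) with the older problems. By (c), a solution $\Theta$ of Eq.~(\ref{old}) obeys the sharp bound as soon as it is normalized by Eq.~(\ref{norm}). Existing codes therefore need to change only their last step to obtain it for a single mode.

Such a solution also lies close to the low modes of the new problem when $\kappa$ is small. Let $\beta$ be the norm on $\Pot$ of the bounded bilinear form $\oint w\,\ed\Phi\cdot\ed\Theta$. Let $\Theta^\perp$ be the part of $\Theta$ orthogonal to $\Theta_1,\dots,\Theta_p$. Then
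\begin{equation}
\mu_{p+1}\|\Theta^\perp\|^2\le Q(\Theta^\perp,\Theta)\le\beta|\kappa|N\|\Theta^\perp\| .
\end{equation}
Take $p=1$, suppose $\mu_2>0$, and choose signs so that $(\Theta,\Theta_1)\ge0$. Then $\|\Theta-\Theta_1\|\le\sqrt2\,\|\Theta^\perp\|$, and Eq.~(\ref{CS}) gives
\begin{equation}
|J[\Theta]-J_1|\le\sqrt2\,\beta\,|\kappa|\,J_*/\mu_2 .
\end{equation}
Since $\kappa$ is quadratic in $\mathcal{L}_\xi g$, the three definitions differ only at second order in the failure of Killing's equation, provided $\mu_2$ stays away from zero. Near a round sphere one takes $p=3$ and compares with the span of the three lowest modes.

For exact eigenfields we can also control the variance rule. Let $\lambda_1$ be the first positive eigenvalue of $\Delta$, put $k:=4\pi/A$, and let $f$ solve $\Delta f=k-\frac12R$. \textit{On any stable horizon, a solution of Eq.~(\ref{old}) with $w=1$, scaled by Eq.~(\ref{spec}), satisfies $|J[\Theta]|\le J_*\sqrt{1+\eta}$, where}
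\begin{equation}\label{eta}
\eta:=\frac{\kappa+2\max|\ed f|\sqrt{\kappa(\kappa+\max R)/\lambda_1}}{3k-\Lambda}.
\end{equation}
Any excess over the extremal spin is thus limited by the eigenvalue itself.

The proof uses $u:=\Delta\Theta-2k\Theta-2\,\ed f\cdot\ed\Theta$, a combination suggested by Futaki's weighted Laplacian in K\"ahler geometry \cite{F}. Write $B_{ab}:=B_{ab}[\Theta]$ and $W_{ab}:=2\nabla_{[a}f\,\nabla_{b]}\Theta$. Direct differentiation gives
\begin{align*}
2\nabla^bB_{ab}&=-\nabla_a\Delta\Theta+R\,\nabla_a\Theta,\\
\nabla_a(\ed f\cdot\ed\Theta)&=\nabla^bW_{ab}+(\tfrac12R-k)\nabla_a\Theta+2B_{ab}\nabla^bf,
\end{align*}
and therefore
\begin{equation}\label{du}
\nabla_au=-2\nabla^b(B_{ab}+W_{ab})-4B_{ab}\nabla^bf .
\end{equation}
Let $v$ solve $\Delta v=\Theta$, so that $\oint\Theta u=\oint\ed v\cdot\ed u$. By the equation for $f$, the left side is $\oint[|\ed\Theta|^2+(\frac12R-3k)\Theta^2]$. On the right we insert Eq.~(\ref{du}) and integrate by parts, whereupon the antisymmetric $W_{ab}$ drops out. The result is
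\begin{multline}\label{compare}
\|\Theta\|^2=(3k-\Lambda)\oint\Theta^2+Q(v,\Theta)\\
-4\oint B^{ab}\,\nabla_av\,\nabla_bf .
\end{multline}
The first term is $N^2$ by Eq.~(\ref{spec}), and the second is $\kappa\oint\Theta^2$ by Eq.~(\ref{old}). Since $B_{ab}$ has operator norm $|B|/\sqrt2$, the third is at most
\begin{equation}
2\max|\ed f|\,\Bigl(Q(\Theta,\Theta)\oint|\ed v|^2\Bigr)^{1/2}
\end{equation}
in magnitude. Here $\oint|\ed v|^2\le\lambda_1^{-1}\oint\Theta^2$ and $Q(\Theta,\Theta)=\kappa\oint|\ed\Theta|^2$. Finally, Eq.~(\ref{old}) gives $\oint(\Delta\Theta)^2=\oint(\kappa+R)|\ed\Theta|^2$. Combining this with $(\oint|\ed\Theta|^2)^2\le\oint\Theta^2\oint(\Delta\Theta)^2$ yields $\oint|\ed\Theta|^2\le(\kappa+\max R)\oint\Theta^2$. Hence $\|\Theta\|^2\le(1+\eta)N^2$, and Eq.~(\ref{CS}) proves the claim.

In practice the eigenvalue problem must be truncated. Following Ref.~\cite{B}, identify $S$ smoothly with a coordinate sphere and take as trial functions the spherical harmonics with $1\le l\le l_{\max}$. Shift each by a constant so that it lies in $\Pot$, and call their span $T$. On $T$, Eq.~(\ref{new}) becomes a symmetric matrix problem whose right side is positive-definite. Its normalized eigenvectors $\tilde\Theta_i$ form an orthogonal basis of $T$. If $Z_T$ is the orthogonal projection of $Z$ onto $T$, then
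\begin{equation}
\sum_iJ[\tilde\Theta_i]^2=J_*^2\,\frac{\|Z_T\|^2}{\|1\|^2}\le e\,J_*^2 .
\end{equation}
So the bound holds at every cut-off, and the sum increases to its exact value as $l_{\max}\to\infty$.

The spin itself converges whenever $\mu_1<\mu_2$. Let $\tilde\mu_1$ be the lowest eigenvalue on $T$, and let $\tilde\Theta_1^\perp$ be the part of $\tilde\Theta_1$ orthogonal to $\Theta_1$. Expansion in the exact modes gives $(\mu_2-\mu_1)\|\tilde\Theta_1^\perp\|^2\le(\tilde\mu_1-\mu_1)N^2$. With signs chosen as before,
\begin{equation}\label{ritz}
|J[\tilde\Theta_1]-J_1|\le J_*\sqrt{\frac{2(\tilde\mu_1-\mu_1)}{\mu_2-\mu_1}} .
\end{equation}
For any nonzero $\Theta_1+E$ in $T$, the Rayleigh quotient gives $\tilde\mu_1-\mu_1\le Q(E,E)/\|\Theta_1+E\|^2$. Choose $\Theta_1+E$ to be the truncated harmonic series of $\Theta_1$, shifted into $\Pot$. Because $\Theta_1$ is smooth, $E$ tends to zero in $W^{2,2}$ faster than any power of $1/l_{\max}$. So does the error in Eq.~(\ref{ritz}).

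Two questions remain. We have not determined whether $\eta$ can be replaced by zero for the lowest exact eigenfield in the variance normalization, so the observations of Ref.~\cite{L15} are explained only up to that error term. Also, Eq.~(\ref{deficit}) shows that $e=1$ exactly when $\rho=0$ and $\omega=\dual DZ$, but we have not shown that the stronger condition $|J_1|=J_*$ forces the horizon to be axisymmetric.

\end{document}
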